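\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\DeclareMathOperator{\spn}{span}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title{Exponents for listing and counting congruent copies of a point pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ be sets of at most $n$ points in $\R^d$, with $d$ fixed. Exact point pattern matching asks for the congruent copies of $A$ inside $B$. The best known algorithms take time $n^{3d/4+O(1)}$. We show that all copies can be listed in time $n^{d/2+2}$, up to logarithmic factors. The coefficient $1/2$ is optimal, since Lenz's construction produces $\Omega(n^{\lfloor d/2\rfloor})$ copies.

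Our main result is that this obstruction does not extend to detection or counting. There is an absolute constant $\eta>0$ such that the number of copies can be computed exactly in time $n^{(1/2-\eta)d+O(1)}$, for every pattern $A$.
\end{abstract}

\section{Introduction}

Fix a dimension $d$. Let $A\subset\R^d$ be a set of $m$ points, the \defi{pattern}, and let $B\subset\R^d$ be a set of $n\geq m$ points, the \defi{target}. A \defi{match} is a distance-preserving map $A\to B$. One may want to list the matches, to count them, or only to detect whether there is one. We work on the real RAM. Our algorithms are randomized and always correct, and running times are expected times.

We write $X\lesssim Y$ if $X\leq C(\log n)^C\,Y$ for some $C$ depending only on $d$, and we assume that $n$ is large in terms of $d$. A term $O(1)$ in an exponent is bounded by an absolute constant, \emph{independent of $d$}.

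A match is determined by the images of at most $d+1$ points, so all three problems can be solved in time $n^{d+O(1)}$. In the other direction, Cabello, Giannopoulos and Knauer \cite{CGK} showed that detection is W[1]-hard in $d$, and that time $mn^{o(d)}$ is impossible under a standard complexity hypothesis. This leaves the following

\begin{question}\label{Que:main}
For which constants $c$ can the matches be listed in time $n^{cd+O(1)}$? Can they be detected, or counted, with a smaller $c$ than listing requires?
\end{question}

The high-dimensional problem goes back to de Rezende and Lee \cite{dRL}; see also \cite{ATT}, the survey of Brass \cite{Brass}, and the table of known bounds in \cite{AC}. The usual method selects a simplex spanning $A$, enumerates its congruent copies in $B$, and tries to extend each of them. Its cost is therefore tied to the Erd\H{o}s--Purdy problem on the number of congruent simplices. Agarwal and Sharir \cite{AS} studied that problem by means of cuttings. Frankl and Kupavskii \cite{FK} developed their approach to obtain the bound $n^{3d/4+O(1)}$, and noted that cuttings also give an enumeration algorithm. No bound on the number of simplices can take this method below $c=1/2$, because of Lenz's construction (Example \ref{Exa:Lenz}).

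We answer both parts of Question \ref{Que:main}. Table \ref{Tab:summary} shows the resulting picture.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
problem & previous $c$ & new $c$ & limit to improvement\\ \hline
listing & $3/4$ & $1/2$, Theorem \ref{Thm:list} & $c\geq 1/2$, Example \ref{Exa:Lenz}\\ \hline
detection, counting & $3/4$ & $1/2-\eta$, Theorem \ref{Thm:count} & cliques, Example \ref{Exa:clique}\\ \hline
\end{tabular}
\caption{The coefficient $c$ in running times $n^{cd+O(1)}$}
\label{Tab:summary}
\end{table}

\subsection{Listing}

\begin{theorem}\label{Thm:list}
All matches can be listed in time $\lesssim n^{d/2+2}$.
\end{theorem}

The proof is in Section \ref{Sec:list}. By Example \ref{Exa:Lenz}, the exponent is within $5/2$ of optimal in every dimension.

\begin{remark}
The proof shows that $n$ vectors in $\R^d$ contain $\lesssim n^{d/2}$ tuples with a given nonsingular Gram matrix. For bases, Slavov \cite{Slavov} obtained the bound $O(n^{d/2})$ when $d\leq 3$, and also when the basis is orthonormal, using the Brascamp--Lieb inequality of \cite{BCELM}. His bound for general bases is conditional. Our argument does not depend on these results.
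\end{remark}

\subsection{Detection and counting}

\begin{theorem}\label{Thm:count}
There is an absolute constant $\eta>0$ such that, for every $d$, the number of matches can be computed in time $O_d\big(n^{(1/2-\eta)d+O(1)}\big)$.
\end{theorem}

The proof occupies Sections \ref{Sec:spread}--\ref{Sec:final}. The pattern is arbitrary: it may be large, and it need not span $\R^d$.

\begin{remark}
Our proof gives $\eta=10^{-23}$, so Theorem \ref{Thm:count} improves on Theorem \ref{Thm:list} only in enormous dimensions. Its point is that counting has a strictly smaller coefficient than listing. We do not determine the optimal coefficient for detection or counting.
\end{remark}

\begin{remark}
Both theorems extend to similar copies at the cost of a factor $n^2$, as there are at most $n^2$ possible scale factors.
\end{remark}

\subsection{Method}

We keep a list of candidate images for each vector in a basis of the pattern. A potential function of these lists bounds the search tree, and this gives Theorem \ref{Thm:list}. To improve on it we distinguish three situations.
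\begin{itemize}
\item If many lists are not concentrated on subspaces, then each branching step loses a power of $n$ in potential (Section \ref{Sec:spread}).
\item If the possible images nearly respect an orthogonal decomposition of $\R^d$, then either the two sides can be counted separately, or many pattern points link them and reduce the search (Section \ref{Sec:split}).
\item If many lists are concentrated on subspaces, then cuttings either reduce the potential quickly or reveal such a decomposition (Section \ref{Sec:conc}).
\end{itemize}

Several ingredients are borrowed. Bounding a search tree by a product of powers of list sizes is the principle behind worst-case optimal joins \cite{NPRR}, and sorting by dyadic degrees is standard in that subject \cite{Marx}. In Section \ref{Sec:spread} we specify a hyperplane by points from a single cell of a partition, an idea used by Elekes and T\'oth \cite{ET}. The recursion in Section \ref{Sec:conc}, with its graph of non-orthogonal lists and its linear program, follows \cite{AS,FK}.

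\section{Examples}

\begin{example}[Lenz]\label{Exa:Lenz}
Let $r=\lfloor d/2\rfloor$. Take $r$ unit circles centered at the origin in pairwise orthogonal planes, and place $\lfloor n/r\rfloor$ points on each. Any choice of one point per circle is a regular simplex of side $\sqrt2$. So there can be $\Omega(n^{\lfloor d/2\rfloor})$ matches.
\end{example}

These matches form a product set and are easy to count. The next example, a variant of the reduction in \cite{CGK}, shows that further pattern points can link the circles in a complicated way.

\begin{example}\label{Exa:clique}
Let $d=2r+1$, and let $G$ be an $r$-partite graph on $N$ vertices. Represent the vertices $u$ in part $i$ by distinct points $x_u\in\spn(e_{2i-1},e_{2i})$ of norm $2^i$. Let $B$ consist of $0$, $2^{r+3}e_d$, all $x_u$, and $x_u+x_v$ for all edges $uv$. Let $A$ consist of $0$, $2^{r+3}e_d$, all $2^ie_{2i}$, and all $2^ie_{2i}+2^je_{2j}$ with $i<j$.

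A match must fix the distant point, hence also the origin. Comparing norms then shows that matches correspond to $r$-cliques. Since $n=O(N^2)$, an algorithm with coefficient $c$ detects $r$-cliques in time $N^{4cr+O(1)}$. Thus $c<1/4$ would beat exhaustive search for cliques by a constant factor in the exponent. This is known to be possible only through fast matrix multiplication \cite{NP}.
\end{example}

\section{Listing}\label{Sec:list}

\subsection{Frames and the potential}

Fix $a_0\in A$. We treat its $n$ possible images separately, translating so that $a_0$ and its image are both $0$. A match is then the restriction of a linear isometry $g:\spn A\to\R^d$. Choose a basis $a_1,\dots,a_k\in A$ of $\spn A$. The vectors $g(a_i)$ determine $g$, and we can test whether $g(A)\subset B$ in time $\lesssim n$.

The following definitions apply to any linearly independent vectors $a_1,\dots,a_k$ and any Euclidean space $V$ of dimension at most $d$. A \defi{state} in $V$ is a tuple $L=(L_1,\dots,L_k)$, where the \defi{list} $L_i$ is a set of at most $n$ vectors of $V$ of norm $\|a_i\|$. Vectors $x\in L_i$ and $y\in L_j$ are \defi{compatible} if $\ip xy=\ip{a_i}{a_j}$. A \defi{frame} is a tuple of pairwise compatible vectors, one from each list. Frames are linearly independent. Unless stated otherwise, $V=\R^d$.

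A vector $\mu=(\mu_1,\dots,\mu_k)$ of positive integers is \defi{admissible} for $L$ if there is a linearly independent family consisting of $\mu_i$ vectors from $L_i$ for each $i$. Define
\[
P(L)=\max_{\mu\text{ admissible}}\ \prod_i|L_i|^{\mu_i/2},
\qquad
Q(L)=\Big(\prod_i|L_i|^{1/2}\Big)\Big(\max_i|L_i|\Big)^{(\dim V-k)/2}.
\]
If no $\mu$ is admissible we set $P(L)=0$; such a state has no frame. Otherwise
\begin{equation}\label{eq:PQ}
1\leq P(L)\leq Q(L)\leq n^{\dim V/2}.
\end{equation}
Admissibility depends only on the spans of the lists, so $P(L)$ is computable in time $O_d(n)$.

\begin{proposition}\label{Prop:list}
A state $L$ has $\lesssim P(L)$ frames, and they can be listed in time $\lesssim n(1+P(L))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm:list}]
For each image of $a_0$, let $L_i$ consist of the points of $B$ of norm $\|a_i\|$. List the $\lesssim n^{d/2}$ frames and test each one.
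\end{proof}

\subsection{Linear algebra preparations}

\begin{lemma}\label{Lem:sample}
Let $Y\subset\R^d\setminus\{0\}$ have at most $n$ points, let $j\leq d$, and let $0<\theta\leq1$. Suppose that some subspace of dimension at most $j$ contains at least $\theta|Y|$ points of $Y$. Then in time $\lesssim\theta^{-j}n$, with probability at least $1-n^{-10d}$, we can find a subspace of dimension at most $j$ containing at least $2^{-d}\theta|Y|$ points of $Y$.
\end{lemma}

\begin{proof}
Let $i\geq 1$ be least such that some subspace $W$ of dimension at most $i$ contains at least $2^{i-j}\theta|Y|$ points. Every proper subspace of $W$ contains fewer than half of the points of $Y\cap W$. So $i$ random points of $Y$ span $W$ with probability at least $(2^{-d}\theta)^j$. For each $i\leq j$, try $O_d(\theta^{-j}\log n)$ random $i$-tuples.
\end{proof}

We assume from now on that all applications of Lemma \ref{Lem:sample} succeed, which happens with probability $1-o(1)$. A failure can affect the running time but never the output. So we obtain the stated expected times by restarting any run that takes too long.

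Call a nonempty set $Y$ of nonzero vectors \defi{irreducible} if every proper subspace of $\spn Y$ contains at most half of $Y$. Applying Lemma \ref{Lem:sample} at most $d$ times with $\theta=1/2$, each time passing to a subspace of smaller dimension, we find an irreducible subset containing a constant fraction of $Y$. Hence any list can be partitioned into $O_d(\log n)$ irreducible pieces in time $\lesssim n$.

\begin{lemma}\label{Lem:indep}
Suppose that all lists of $L$ are irreducible and that $\mu$ is admissible. Then at least a $2^{-d}$ fraction of the tuples in $\prod_iL_i^{\mu_i}$ are linearly independent.
\end{lemma}

\begin{proof}
The exterior product is a nonzero multilinear map on $\prod_i(\spn L_i)^{\mu_i}$. Substitute random list elements for its at most $d$ arguments, one at a time. If the map is still nonzero, the values of the next argument that annihilate it form a proper subspace. This subspace is avoided with probability at least $1/2$.
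\end{proof}

Let $w$ be a family of vectors, each taken from a specified list $L_j$ with $j\neq i$. We say that $w$ \defi{encodes} $x\in L_i$ if every vector of $w$ is compatible with $x$, and $(x,w)$ is a basis of a subspace containing $L_i$.

\begin{lemma}\label{Lem:encode}
A family $w$ encodes at most two points of $L_i$.
\end{lemma}

\begin{proof}
The subspace in the definition must be $\spn(L_i\cup w)$, and $w$ spans a hyperplane in it. So compatibility confines $x$ to an affine line that depends only on $w$. This line contains at most two vectors of norm $\|a_i\|$.
\end{proof}

\subsection{Branching}

To \defi{branch} at an index $i$, do the following for each $x\in L_i$. Replace $L_i$ by $\{x\}$, and delete from the other lists all vectors not compatible with $x$. Partition each of these lists into irreducible pieces, and choose one piece from each in all possible ways. The resulting states with $P>0$ are the \defi{children} of $L$. Each $x$ gives $\lesssim1$ children, every frame of $L$ belongs to exactly one child, and the time used is $\lesssim n|L_i|$.

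\begin{lemma}\label{Lem:branch}
The children $L'$ of $L$ satisfy $\sum P(L')\lesssim P(L)$.
\end{lemma}

\begin{proof}
Take $i=1$. The \defi{type} of a child $L'$ consists of a vector $\mu$ attaining $P(L')$, which has $\mu_1=1$, and of the powers of two $t_j$ with $t_j\leq|L'_j|<2t_j$. There are $\lesssim1$ types. Fix one that occurs, and let $X\subset L_1$ be the set of $x$ having a child of this type. Put
\[
p_j=\frac{t_j}{|L_j|}\leq1,\qquad p=\prod_{j\geq2}p_j^{\mu_j},\qquad \Pi=\prod_{j\geq2}|L_j|^{\mu_j/2}.
\]
Let $R$ be the sum of $P(L')/P(L)$ over the children of this type. Then $R\lesssim|X|\,p^{1/2}\,\Pi/P(L)$.

\textbf{Case 1: $(2,\mu_2,\dots,\mu_k)$ is admissible for $L$.} Then $P(L)\geq|L_1|\,\Pi$, so
\begin{equation}\label{eq:case1}
R\lesssim \frac{|X|}{|L_1|}\,p^{1/2}\leq 1.
\end{equation}

\textbf{Case 2: it is not admissible.} Since $\mu$ is admissible for $L$, we have $P(L)\geq|L_1|^{1/2}\Pi$, so
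\begin{equation}\label{eq:case2}
R\lesssim\Big(\frac{|X|}{|L_1|}\Big)^{1/2}\big(|X|\,p\big)^{1/2}.
\end{equation}
For each $x\in X$ fix a child $L'$ of the given type. Call $y\in\prod_{j\geq2}L_j^{\mu_j}$ \defi{good} for $x$ if its vectors lie in the corresponding lists of $L'$ and $(x,y)$ is linearly independent. By Lemma \ref{Lem:indep}, a uniformly random $y$ is good for $x$ with probability at least $2^{-d}p$. If $y$ is good, then $L_1\subset\spn(x,y)$ by the assumption of Case 2, so $y$ encodes $x$. Lemma \ref{Lem:encode} now gives
\begin{equation}\label{eq:Xp}
|X|\,p\lesssim1,
\end{equation}
and hence $R\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:list}]
Assume $P(L)>0$. Branch repeatedly, always at an index that has not yet been used and has the shortest list among such indices. The states at depth $k$ are exactly the frames. By Lemma \ref{Lem:branch}, the potentials at each depth sum to $\lesssim P(L)$. This bounds the number of frames.

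For the time bound, it suffices to show that $|L'_i|\leq2P(L')$ whenever a state $L'$ is branched at $i$. If another unused index $j$ exists, then $P(L')\geq|L'_i|^{1/2}|L'_j|^{1/2}\geq|L'_i|$. Otherwise all other lists are singletons. If $\mu_i=2$ occurs in an admissible vector, then again $P(L')\geq|L'_i|$. If not, the singletons encode every point of $L'_i$, so $|L'_i|\leq2$.
\end{proof}

\section{Spread lists}\label{Sec:spread}

In Sections \ref{Sec:spread}--\ref{Sec:conc} we assume $d\geq100$, and we set
\[
\delta=10^{-9}.
\]
A set $B_0\subset\R^d$ is \defi{spread} if every subspace of dimension at most $0.9d$ contains fewer than $n^{1-\delta}$ of its points.

\begin{proposition}\label{Prop:spread}
Let $B_0$ be spread. Let $L$ be a state, and let $J$ be a set of at least $0.24d$ indices with $L_j\subset B_0$ for $j\in J$. Then $L$ has $\lesssim n^{(1/2-\delta^2/40000)d+O(1)}$ frames, and they can be listed within a time bound of the same form.
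\end{proposition}

We use the following theorem in the analysis only. A hyperplane \defi{crosses} a simplex if it meets it without containing it.

\begin{theorem}[Matou\v{s}ek \cite{Mat}]\label{Thm:partition}
Let $Y\subset\R^d$ be finite, let $2\leq s<|Y|$ be an integer, and put $r=|Y|/s$. There is a partition of $Y$ into classes $C$ with $s\leq|C|<2s$, and there are relatively open simplices $\Delta_C\supset C$, such that every hyperplane crosses $O_d(r^{1-1/d})$ of the simplices.
\end{theorem}

\subsection{The gain in one step}

Consider $L$ and its descendants. An index $j\in J$ is \defi{large} in a state if its list has at least $n^{1-\delta/4}$ points. A state is \defi{heavy} if it has at least $0.2d$ large indices.

\begin{lemma}\label{Lem:gain}
If a heavy state $L$ is branched at a large index, then its heavy children satisfy $\sum P(L')\lesssim n^{-\delta/100}P(L)$.
\end{lemma}

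\begin{proof}
Let the index be $1$. We keep the notation from the proof of Lemma \ref{Lem:branch}, but add to the type the set $K$ of large indices of the child. Thus $1\notin K$ and $|K|\geq0.2d$. We must show that $R\lesssim n^{-\delta/100}$. Choose $b\in K$ with $p_b$ maximal.

\textbf{First reduction.} Suppose that $p_b\geq n^{-\delta/(4d)}$. Choose $\ell=\lceil0.2d\rceil$ independent uniformly random points of $L_b$. Let $x\in X$, with child $L'$. The set $L'_b$ is spread and has at least $n^{1-\delta/4}$ points. So the chosen points lie in $L'_b$ and are linearly independent with probability at least $(p_b/2)^\ell\gtrsim n^{-\delta/4}$.

The vectors of $L_1$ compatible with $\ell$ given independent vectors lie in a subspace of dimension at most $d-\ell+1\leq0.9d$. Since $L_1$ is spread, there are fewer than $n^{1-\delta}$ of them. Therefore
\[
|X|\lesssim n^{\delta/4}n^{1-\delta}\leq n^{-\delta/2}|L_1|.
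\]
By \eqref{eq:case1}, or by \eqref{eq:case2} and \eqref{eq:Xp}, we get $R\lesssim n^{-\delta/4}$. So we may assume
\begin{equation}\label{eq:pb}
p_j\leq p_b<n^{-\delta/(4d)}\qquad\text{for all }j\in K.
\end{equation}

\textbf{Further reductions.} By \eqref{eq:pb} we have $p\leq n^{-\delta/20}$. In Case 1, \eqref{eq:case1} then gives $R\lesssim n^{-\delta/40}$. So assume that we are in Case 2.

Suppose that $\mu$ remains admissible for $L$ when $\mu_b$ is increased by $1$. Then the lower bound for $P(L)$ used in \eqref{eq:case2} improves by the factor $|L_b|^{1/2}\geq n^{1/4}$, and we are done. So we may assume that, whenever $y$ is good for $x$,
\begin{equation}\label{eq:U}
L_1\cup L_b\subset\spn(x,y).
\end{equation}
By \eqref{eq:case2}, it remains to prove that $|X|\,p\lesssim n^{-\delta/50}$.

\textbf{Partitioning $L_b$.} Apply Theorem \ref{Thm:partition} to $L_b$ with $s=\lceil|L_b|n^{-\delta/4}\rceil$. Then $s\geq n^{1-\delta/2}$ and $n^{\delta/4}/2\leq r\leq n^{\delta/4}$, and there are between $r/2$ and $r$ classes. Put $q=\lfloor0.1d\rfloor$. For $x\in X$, let $H_x$ be the hyperplane $\{z:\ip xz=\ip{a_1}{a_b}\}$, and put
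\[
\zeta_C=\max\{0,\ |C\cap H_x|-n^{1-\delta}\}/s .
\]

\textbf{Claim.} For each $x\in X$ we have $\frac1r\sum_C\zeta_C^{\,q}\gtrsim p_b^{\,q}\,r^{(q-1)/d}$.

\emph{Proof of Claim.} We have $|L_b\cap H_x|\geq t_b\geq n^{1-\delta/4}/2$, while $rn^{1-\delta}\leq n^{1-3\delta/4}$. Hence $\sum_C\zeta_C\geq t_b/(2s)=p_br/2$. If $\zeta_C>0$, then $H_x$ either crosses or contains $\Delta_C$.

If the $O_d(r^{1-1/d})$ crossed simplices contribute at least half of this sum, then by convexity
\[
\sum_C\zeta_C^{\,q}\gtrsim r^{1-1/d}\big(p_br^{1/d}\big)^q,
\]
as required. Otherwise the simplices contained in $H_x$ contribute at least half. Each of them has $1/2\leq\zeta_C\leq2$, so $\frac1r\sum_C\zeta_C^{\,q}\gtrsim p_b$. This suffices, because $p_br^{1/d}\leq1$ by \eqref{eq:pb}. The claim follows.

\textbf{Encoding with fewer random choices.} Choose $y\in\prod_{j\geq2}L_j^{\mu_j}$ uniformly. Independently, choose a class $C$ uniformly, and then independent uniform points $z_1,\dots,z_q\in C$. For $j\in K$, let $y_j$ be the first vector of $y$ taken from $L_j$. For a $q$-element set $K'\subset K$, let $w(K')$ be the family obtained from $y$ by deleting the $y_j$ with $j\in K'$ and adding $z_1,\dots,z_q$, regarded as vectors of $L_b$.

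Fix $x\in X$, with child $L'$. Let $W$ be the span of $x$ and of the vectors of $y$ other than the $y_j$, $j\in K$. Let $\mathcal E_x$ be the event that $y$ is good for $x$, and that $z_1,\dots,z_q$ lie in $H_x$ and are independent modulo $W$. If $y$ is good, then
\[
\dim W+q\leq d-|K|+q\leq0.9d.
\]
As $L_b$ is spread, independence excludes fewer than $n^{1-\delta}$ choices for each successive $z_i$. By the claim,
\begin{equation}\label{eq:lower}
\Pr(\mathcal E_x)\gtrsim p\cdot p_b^{\,q}\,r^{(q-1)/d}.
\end{equation}

Suppose that $\mathcal E_x$ occurs. By \eqref{eq:U} the $z_i$ lie in $\spn(x,y)$. By the exchange lemma, there is a $K'$ for which $(x,w(K'))$ is a basis of $\spn(x,y)$. Then $w(K')$ encodes $x$, and moreover $y_j\in L'_j$ for all $j\in K'$. For a fixed $K'$, the deleted vectors are probabilistically independent of $w(K')$, and each lies in $L'_j$ with probability less than $2p_j\leq2p_b$. Hence
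\[
\Pr(\mathcal E_x)\leq(2p_b)^q\sum_{K'}\Pr\big(w(K')\text{ encodes }x\big).
\]
Sum over $x\in X$, and use Lemma \ref{Lem:encode} and \eqref{eq:lower}. We obtain $|X|\,p\lesssim r^{-(q-1)/d}$. Since $(q-1)/d\geq0.08$ for $d\geq100$, this is $\lesssim n^{-\delta/50}$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:spread}}

Put $T=\lfloor\delta d/400\rfloor$. Starting from $L$, branch heavy states at large indices, stopping at depth $T$ or at a state that is not heavy. This creates $\lesssim n^T$ states in time $\lesssim n^{T+2}$. Then apply Proposition \ref{Prop:list} to every final state.

A state that is not heavy has at least $0.04d$ lists with fewer than $n^{1-\delta/4}$ points. By \eqref{eq:PQ} its potential is at most $n^{d/2-\delta d/200}$. So these states have total potential $\lesssim n^{d/2-\delta d/400}$. By Lemma \ref{Lem:gain}, the heavy states at depth $T$ have total potential
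\[
\lesssim n^{d/2-\delta T/100}\leq n^{d/2-\delta^2d/40000+1}.
\]
The proposition follows. \qed

\section{Split states}\label{Sec:split}

This is the only section in which the pattern points outside the basis play an active role. We say that a frame \defi{extends} if the linear isometry $g$ that it determines satisfies $g(A)\subset B$. We write $\operatorname{pr}_W$ for the orthogonal projection onto $W$.

A \defi{splitting} of a state $L$ consists of a subspace $S$ with $0.1d\leq\dim S\leq0.9d$ and a set $I$ of indices, such that every frame $(x_j)$ of $L$ satisfies
\[
x_j\perp S\quad\text{for }j\notin I,
\qquad
\dim\spn\{\operatorname{pr}_{S^\perp}x_j: j\in I\}\leq0.002d.
\]

\begin{proposition}\label{Prop:split}
Given a splitting of $L$, the frames of $L$ that extend can be counted in time $\lesssim n^{0.49d+O(1)}$.
\end{proposition}

\subsection{Reduction to a product}

Let $E=\spn(a_j:j\in I)$ and $E'=\spn(a_j:j\notin I)$. Let $\pi$ and $\pi'$ be the projections of the direct sum $\spn A=E\oplus E'$, which need not be orthogonal.

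For a frame $(x_j)$, let $I_0$ be the lexicographically first subset of $I$ for which the vectors $\operatorname{pr}_{S^\perp}x_j$, $j\in I_0$, form a basis of $\spn\{\operatorname{pr}_{S^\perp}x_j:j\in I\}$. Group the frames according to $I_0$ and the points $(x_j)_{j\in I_0}$. There are $\lesssim n^{0.002d}$ possible groups, and we treat each separately.

Fix a group. Let $Z$ be the span of the $\operatorname{pr}_{S^\perp}x_j$ with $j\in I_0$, and put $U=S\oplus Z$. Let $\psi:E'\to Z$ be the unique linear map with $\ip{\psi e'}{x_j}=\ip{e'}{a_j}$ for all $j\in I_0$. If $g$ comes from a frame in the group, then $g(E)\subset U$ and $g(E')\subset S^\perp$. Consequently
\[
\operatorname{pr}_Ug(e')=\operatorname{pr}_Zg(e')=\psi e'\qquad(e'\in E').
\]
Define two sets of linear isometries.
\begin{itemize}
\item $\mathcal F$ consists of the $f:E\to U$ that have $f(a_j)\in L_j$ for $j\in I$, produce the given $I_0$ and $(x_j)_{j\in I_0}$, and satisfy $\ip{fe}{\psi e'}=\ip e{e'}$ for all $e\in E$, $e'\in E'$.
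\item $\mathcal F'$ consists of the $f':E'\to S^\perp$ that have $f'(a_j)\in L_j$ for $j\notin I$ and satisfy $\operatorname{pr}_Z\circ f'=\psi$.
\end{itemize}
For any $f\in\mathcal F$ and $f'\in\mathcal F'$ we have $\ip{fe}{f'e'}=\ip{fe}{\psi e'}=\ip e{e'}$, so $g=f\pi+f'\pi'$ is an isometry. Thus the frames in the group correspond bijectively to $\mathcal F\times\mathcal F'$.

For $v\in A$ and $b\in B$, put $\phi_v(b)=\operatorname{pr}_Ub-\psi\pi'v$. Projecting onto $U$ shows that
\begin{equation}\label{eq:separate}
g(v)=b\quad\Longleftrightarrow\quad f(\pi v)=\phi_v(b)\ \text{ and }\ f'(\pi'v)=b-\phi_v(b).
\end{equation}

\subsection{Proof of Proposition \ref{Prop:split}}

Greedily choose $v_1,\dots,v_h\in A$ so that the $\pi v_i$ are linearly independent and the $\pi'v_i$ are linearly independent. Stop when $h=\lceil0.03d\rceil$ or when no point can be added.

\textbf{Case 1: $h<0.03d$.} Then every $v\in A$ has $\pi'v\in\spn(\pi'v_i)$ or $\pi v\in\spn(\pi v_i)$. By Proposition \ref{Prop:list}, applied in $U$ and in $S^\perp$, the sets $\mathcal F$ and $\mathcal F'$ have size $\lesssim n^{0.451d}$ and can be listed in time $\lesssim n^{0.451d+1}$.

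Consider each $(b_1,\dots,b_h)\in B^h$ in turn, and impose $g(v_i)=b_i$ for all $i$. By \eqref{eq:separate}, this prescribes $f$ on $\spn(\pi v_i)$ and $f'$ on $\spn(\pi'v_i)$. For every $v\in A$, one of the two summands of $g(v)=f(\pi v)+f'(\pi'v)$ is now known. So the condition $g(v)\in B$ involves only $f$, or only $f'$. The number of admitted pairs is therefore a product of two numbers, found by scanning $\mathcal F$ and $\mathcal F'$. The total time is $\lesssim n^{0.481d+O(1)}$.

\textbf{Case 2: $h=\lceil0.03d\rceil$.} For a power of two $\Delta$, let $B_{i,\Delta}$ be the union of the fibers of $\phi_{v_i}:B\to U$ whose size lies in $[\Delta,2\Delta)$. There are $\lesssim1$ choices of $\Delta_1,\dots,\Delta_h$. Fix one. We list the extending frames in the group that have $g(v_i)\in B_{i,\Delta_i}$ for all $i$.

Complete the $\pi v_i$ to a basis of $E$ using some of the $a_j$, which keep their lists. Give $\pi v_i$ the list $\phi_{v_i}(B_{i,\Delta_i})$, of size at most $n/\Delta_i$. Discard vectors that are outside $U$ or have the wrong norm. By Proposition \ref{Prop:list} and \eqref{eq:PQ}, we can list all resulting candidates for $f$, and their number is
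\[
\lesssim n^{\dim U/2}\prod_i\Delta_i^{-1/2}.
\]
Given $f$, equation \eqref{eq:separate} leaves fewer than $2\Delta_i$ possibilities for $f'(\pi'v_i)$. Complete the $\pi'v_i$ to a basis of $E'$ in the same way, and work in $S^\perp$. The number of candidates for $f'$ is
\[
\lesssim n^{(d-\dim S-h)/2}\prod_i\Delta_i^{1/2}.
\]
Since $\dim U-\dim S\leq0.002d$, the number of pairs is $\lesssim n^{(1.002d-h)/2}\leq n^{0.486d}$. We test each pair directly. The total time is $\lesssim n^{0.486d+O(1)}$.

Multiplying by the number of groups completes the proof. \qed

\section{Concentrated lists}\label{Sec:conc}

Call a list \defi{concentrated} if it lies in a subspace of dimension at most $0.9d$.

\begin{proposition}\label{Prop:conc}
If a state has at least $0.24d$ concentrated lists, then its frames that extend can be counted in time $\lesssim n^{(1/2-7\delta)d+O(1)}$.
\end{proposition}

Throughout this section $\sigma=10^{-4}$. We use the following cutting theorem.

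\begin{theorem}[Agarwal--Sharir \cite{AS}; see {\cite[Section 3 and Appendix]{FK}}]\label{Thm:cutting}
Let $Y$ be a set of at most $n$ points on an $e$-dimensional sphere in $\R^d$, where $e\geq1$. Let $\Sigma_1,\dots,\Sigma_k$, with $k\leq d$, be families of at most $n$ spheres each, and let $r\geq1$. Then $Y$ can be partitioned into $O_d(r^{e+\sigma/4})$ classes of size at most $\lceil|Y|/r^e\rceil$ such that, for every class and every $j$, at most $|\Sigma_j|/r$ spheres of $\Sigma_j$ contain some but not all of the points of the class.
\end{theorem}

The partition comes from triangulating the arrangement of a random sample of $O_d(r\log r)$ of the spheres, after linearization. So it can be computed in expected time $O_d(nr^{C(d)})$ for some $C(d)$. Fix $\varepsilon=\varepsilon(d)>0$ with $\varepsilon\leq d^{-2}$ and $\varepsilon C(d)\leq1$. We will only use $r\leq n^\varepsilon$.

\subsection{Rounds of cuttings}

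States with an empty list are always discarded. Let $D_i$ be the span of the differences of points of $L_i$, and put $u_i=\dim D_i$. Distinct indices $i,j$ are \defi{adjacent}, written $i\sim j$, if some pair in $L_i\times L_j$ is not compatible. Note that
\begin{equation}\label{eq:perp}
i\neq j,\ i\not\sim j\quad\Longrightarrow\quad L_j\perp D_i\ \text{ and }\ D_j\perp D_i .
\end{equation}
Let $\kappa(L)\leq2d^2$ be the number of adjacent pairs plus $\sum_iu_i$. When lists shrink, no adjacency is created, and none of $u_i$, $\kappa$, $Q$ increases.

A state is \defi{clean} if every list either has at least three points or is a singleton adjacent to no index. To clean a state, repeatedly split a list with at most two points into singletons and delete the incompatible vectors from the other lists. This distributes the frames among at most $2^k$ clean states.

Let $L$ be clean, and let $\mathcal A$ be the set of indices whose lists are not singletons. Assume $\mathcal A\neq\emptyset$. For $i\in\mathcal A$ we have $u_i\geq2$, and $L_i$ lies on a sphere of dimension $e_i=u_i-1$. Let $(\rho_i)_{i\in\mathcal A}$ be nonnegative numbers with $\sum_i\rho_ie_i=\varepsilon$. A \defi{round} with parameters $\rho$ carries out the following step for each $i\in\mathcal A$ in turn, and then cleans the resulting states. Adjacency and $e_i$ refer to the start of the round.

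\begin{quote}
Apply Theorem \ref{Thm:cutting} to the current list $L_i$ with $e=e_i$ and $r=n^{\rho_i}$. For $j\sim i$, let $\Sigma_j$ consist of the spheres of radius $\|a_i-a_j\|$ centered at the points of the current list $L_j$. Replace $L_i$ by one of the classes $C$. Replace each $L_j$, $j\sim i$, either by its vectors compatible with all of $C$, or by its vectors compatible with some but not all of $C$. Make these choices in all possible ways.
\end{quote}

Every frame passes to exactly one of the resulting states, and there are $\lesssim n^{(1+\sigma/4)\varepsilon}$ of them. Call a resulting state $L'$ \defi{regular} if $\kappa(L')=\kappa(L)$.

On the way to a regular state no adjacency disappears, so the second option was always chosen for $L_j$. No new singleton appears, so each chosen class has size at most $2|L_i|/r^{e_i}$. Hence for $j\in\mathcal A$,
\[
|L'_j|\leq2n^{-\gamma_j}|L_j|,\qquad\text{where }\gamma_j=\rho_je_j+\sum_{i\sim j}\rho_i .
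\]
Put $d'=|\mathcal A|+d-k$, and let $\Xi$ be the set of $\xi\in\R^{\mathcal A}$ with all $\xi_j\geq1/2$ and $\sum_j\xi_j=d'/2$. By the definition of $Q$, a regular state satisfies
\begin{equation}\label{eq:drop}
Q(L')\lesssim n^{-\Gamma(\rho)}Q(L),\qquad
\Gamma(\rho)=\frac12\sum_j\gamma_j+\frac{d-k}2\min_j\gamma_j=\min_{\xi\in\Xi}\sum_j\xi_j\gamma_j .
\end{equation}

We call $L$ \defi{stuck} if $\Gamma(\rho)<(1+\sigma)\varepsilon$ for every choice of $\rho$. This is decided by a linear program whose size depends only on $d$.

\subsection{Stuck states split}

\begin{lemma}\label{Lem:stuck}
Let $L$ be a stuck clean state with at least $0.24d$ concentrated lists and fewer than $0.001d$ singletons. Then we can find a splitting of $L$ in time $n^{O(1)}$.
\end{lemma}

\begin{proof}
We have $\sum_j\xi_j\gamma_j=\sum_i\rho_i\big(\xi_ie_i+\sum_{j\sim i}\xi_j\big)$. By the minimax theorem, there is a $\xi\in\Xi$ with
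\[
\xi_ie_i+\sum_{j\sim i}\xi_j<(1+\sigma)e_i\qquad\text{for all }i\in\mathcal A.
\]
For $M\subset\mathcal A$, let $N[M]$ consist of $M$ and all its neighbors, and write $\xi(M)=\sum_{j\in M}\xi_j$. Since $\xi_i\geq1/2$ and $e_i\geq1$,
\begin{equation}\label{eq:nbhd}
\xi(N[\{i\}])<(1+\sigma)e_i-\frac{e_i-1}2\leq\Big(\frac12+\sigma\Big)u_i .
\end{equation}

Choose a maximal independent set $M_0$ among the indices in $\mathcal A$ with concentrated lists. Extend it to a maximal independent set $M$ in $\mathcal A$. By \eqref{eq:perp}, the spaces $D_i$, $i\in M$, are orthogonal to each other and to the $k-|\mathcal A|$ singletons. The singletons are pairwise compatible, hence linearly independent. So $\sum_{i\in M}u_i\leq d'$. As $N[M]=\mathcal A$, inequality \eqref{eq:nbhd} gives
\begin{equation}\label{eq:tight}
\frac{d'}2=\xi(\mathcal A)\leq\sum_{i\in M}\xi(N[\{i\}])\leq\Big(\frac12+\sigma\Big)\sum_{i\in M}u_i\leq\frac{d'}2+\sigma d .
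\end{equation}
We draw two conclusions. First, $\sum_{i\in M}u_i\geq d'-2\sigma d\geq d-0.001d-2\sigma d$. Second, since all $\xi_j\geq1/2$, at most $2\sigma d$ indices lie in two or more of the sets $N[\{i\}]$, $i\in M$.

The set $N[M_0]$ has at least $0.23d$ elements, so \eqref{eq:nbhd} gives $\sum_{i\in M_0}u_i\geq0.2d$. Each term is at most $0.9d$. So there is an $M_1\subset M_0$ with $0.1d\leq\sum_{i\in M_1}u_i\leq0.9d$: take a single term of size at least $0.1d$ if there is one, and otherwise add terms until the sum reaches $0.1d$. Put
\[
M_2=M\setminus M_1,\qquad S=\bigoplus_{i\in M_1}D_i,\qquad S'=\bigoplus_{i\in M_2}D_i,\qquad I=N[M_1].
\]

Let $(x_j)$ be a frame. If $j\notin I$, then $x_j\perp S$ by \eqref{eq:perp}. If $j\in I\setminus N[M_2]$, then $x_j\perp S'$, so $\operatorname{pr}_{S^\perp}x_j$ lies in $(S+S')^\perp$. This space has dimension at most $0.001d+2\sigma d$. At most $2\sigma d$ indices of $I$ remain. Since $0.001d+4\sigma d\leq0.002d$, the pair $(S,I)$ is a splitting.
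\end{proof}

\subsection{Proof of Proposition \ref{Prop:conc}}

Clean the given state, and put $T=\lceil\sigma d/\varepsilon\rceil$. Apply rounds with $\Gamma(\rho)\geq(1+\sigma)\varepsilon$ repeatedly. Stop at a state as soon as
\begin{itemize}
\item[(i)] it has at least $0.001d$ singletons, or
\item[(ii)] it is stuck, or
\item[(iii)] it is the result of $T$ rounds.
\end{itemize}
Since $T$ depends only on $d$, the number of states created is
\[
\lesssim n^{(1+\sigma/4)T\varepsilon}\leq n^{(1+\sigma/4)\sigma d+O(1)}\leq n^{0.0002d+O(1)}.
\]
Each is produced in time $n^{O(1)}$, and each has at least $0.24d$ concentrated lists.

A state as in (i) has $Q\leq n^{d/2-0.0005d}$. We list its frames by Proposition \ref{Prop:list} and test them. These states cost $\lesssim n^{d/2-0.0003d+O(1)}$ in all.

To a state satisfying (ii) but not (i), we apply Lemma \ref{Lem:stuck} and Proposition \ref{Prop:split}. These states cost $\lesssim n^{0.4902d+O(1)}$ in all.

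Finally, consider a state as in (iii). At most $2d^2$ of the rounds leading to it decreased $\kappa$. By \eqref{eq:drop},
\[
Q\lesssim n^{d/2-(1+\sigma)(T-2d^2)\varepsilon}\leq n^{d/2-(1+\sigma)\sigma d+O(1)}.
\]
Listing and testing the frames of all these states costs $\lesssim n^{d/2-3\sigma^2d/4+O(1)}$. As $3\sigma^2/4=7.5\,\delta$, the proposition follows. \qed

\section{Proof of the counting theorem}\label{Sec:final}

\begin{proof}[Proof of Theorem \ref{Thm:count}]
For $d<100$, use Theorem \ref{Thm:list}. Let $d\geq100$, and fix the image of $a_0$ as in Section \ref{Sec:list}. If $k\leq0.48d$, test all $n^k$ tuples. So assume $k>0.48d$.

Start with $B_0=B\setminus\{0\}$. As long as $|B_0|\geq n^{1-\delta}$, apply Lemma \ref{Lem:sample} to $B_0$ with $j=\lfloor0.9d\rfloor$ and $\theta=n^{1-\delta}/|B_0|$. If it finds a subspace, remove from $B_0$ the points in that subspace; otherwise stop. Each removal takes at least $2^{-d}n^{1-\delta}$ points. In time $\lesssim n^{\delta d+O(1)}$ we obtain a partition
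\[
B\setminus\{0\}=B_0\cup B_1\cup\dots\cup B_t,\qquad t\lesssim n^\delta,
\]
in which $B_0$ is spread and each of $B_1,\dots,B_t$ lies in a subspace of dimension at most $0.9d$.

Classify the frames $(x_j)$ in $B$ by the set $J=\{j:x_j\in B_0\}$. There are at most $2^d$ such sets.

If $|J|\geq0.24d$, we list the frames by Proposition \ref{Prop:spread} and test each one. This takes time $\lesssim n^{(1/2-\delta^2/40000)d+O(1)}$.

If $|J|<0.24d$, then more than $0.24d$ indices lie outside $J$. For each of them, specify which of $B_1,\dots,B_t$ contains $x_j$. This gives $\lesssim n^{\delta d}$ states, each with at least $0.24d$ concentrated lists. By Proposition \ref{Prop:conc}, their extending frames can be counted in total time $\lesssim n^{(1/2-6\delta)d+O(1)}$.

Every match is counted exactly once. Summing over the $n$ images of $a_0$, and absorbing the logarithmic factors into the $O(1)$, we obtain the theorem with $\eta=10^{-23}<\delta^2/40000$.
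\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
P.~K. Agarwal and M.~Sharir, \emph{The number of congruent simplices in a point set}, Discrete Comput. Geom. \textbf{28} (2002), 123--150.

\bibitem{ATT}
T.~Akutsu, H.~Tamaki, and T.~Tokuyama, \emph{Distribution of distances and triangles in a point set and algorithms for computing the largest common point sets}, Discrete Comput. Geom. \textbf{20} (1998), 307--331.

\bibitem{AC}
B.~Aronov and J.~Cardinal, \emph{Geometric pattern matching reduces to $k$-SUM}, arXiv:2003.11890, 2020.

\bibitem{BCELM}
F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux, and B.~Maurey, \emph{Correlation and Brascamp--Lieb inequalities for Markov semigroups}, Int. Math. Res. Not. (2011), no.~10, 2177--2216.

\bibitem{Brass}
P.~Brass, \emph{Combinatorial geometry problems in pattern recognition}, Discrete Comput. Geom. \textbf{28} (2002), 495--510.

\bibitem{CGK}
S.~Cabello, P.~Giannopoulos, and C.~Knauer, \emph{On the parameterized complexity of $d$-dimensional point set pattern matching}, Parameterized and Exact Computation (IWPEC 2006), Springer, 175--183.

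\bibitem{dRL}
P.~J. de Rezende and D.~T. Lee, \emph{Point set pattern matching in $d$-dimensions}, Algorithmica \textbf{13} (1995), 387--404.

\bibitem{ET}
G.~Elekes and C.~D. T\'oth, \emph{Incidences of not-too-degenerate hyperplanes}, Proc. 21st Symposium on Computational Geometry (2005), 16--21.

\bibitem{FK}
N.~Frankl and A.~Kupavskii, \emph{On the Erd\H{o}s--Purdy problem and the Zarankiewitz problem for semialgebraic graphs}, arXiv:2112.10245, 2021.

\bibitem{Marx}
D.~Marx, \emph{Tractable hypergraph properties for constraint satisfaction and conjunctive queries}, J. ACM \textbf{60} (2013), Article 42.

\bibitem{Mat}
J.~Matou\v{s}ek, \emph{Efficient partition trees}, Discrete Comput. Geom. \textbf{8} (1992), 315--334.

\bibitem{NP}
J.~Ne\v{s}et\v{r}il and S.~Poljak, \emph{On the complexity of the subgraph problem}, Comment. Math. Univ. Carolin. \textbf{26} (1985), 415--419.

\bibitem{NPRR}
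H.~Q. Ngo, E.~Porat, C.~R\'e, and A.~Rudra, \emph{Worst-case optimal join algorithms}, J. ACM \textbf{65} (2018), Article 16.

\bibitem{Slavov}
K.~Slavov, \emph{Sharp bounds for frame counts and setwise stabilizers in classical groups}, arXiv:2608.11863, 2026.

\end{thebibliography}
\end{document}
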